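\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\cnc}{cnc}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Unitarily invariant valuations and complex Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a hermitian counterpart of the Gaussian kinematic formula of Taylor and Adler. It gives in closed form the expected Euler characteristic, and the expectation of every other unitarily invariant valuation, of the preimage of a circled set under a complex Gaussian field of finite rank. The coefficients are the Taylor coefficients of the Gaussian measure of a tube of \emph{complex} radius. As an application we find the volume of tubes of complex radius in all complex space forms. The coefficients of this Steiner formula are a basis of the invariant valuations.
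\end{abstract}

\thanks{{\it MSC classification}: 53C65, 60G60, 60D05}
\maketitle

\section{Statement of the results and background}

The Gaussian kinematic formula \cite{taylor, adler_taylor, taylor_adler} is the main link between integral geometry and random fields. Let $f$ be a random map from a manifold to $\R^k$ whose components are independent copies of a centered Gaussian field of variance one. The formula expresses $\E\,\chi(A \cap f^{-1}D)$ as a finite sum of products. One factor is an intrinsic volume of $A$. The other is a Taylor coefficient of the Gaussian measure of the tube around $D$, as a function of the radius.

Random holomorphic sections and spin random fields are not of this type. They are sections of a hermitian line bundle, and the curvature of the bundle correlates the derivatives of their real and imaginary parts. Already the mean Euler characteristic of the zero set in $A$ is not a combination of intrinsic volumes of $A$. Special cases have been computed, for instance superlevel sets of the norm of one holomorphic section on a closed manifold \cite{sun} and spin fields on the two-sphere \cite{lmrs}. In this paper we find the general formula, using the algebra of unitarily invariant valuations.

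Let $\CP^n_\lambda$ be the complex space form of holomorphic curvature $4\lambda$, so that $\CP^n_0=\C^n$ and $\CP^n_1=\CP^n$. We write $\sn r=\sin(\sqrt\lambda r)/\sqrt\lambda$ and $\cs r=\cos(\sqrt\lambda r)$. Let $\V^n_\lambda$ be the algebra of smooth valuations on $\CP^n_\lambda$ which are invariant under holomorphic isometries. It contains $t=\frac{2}{\pi}\mu_1$, where $\mu_j$ is the $j$-th intrinsic volume, and
\begin{displaymath}
s=\int \chi(\,\cdot\, \cap H)\,dH .
\end{displaymath}
Here $H$ runs through the complex hyperplanes, and those meeting a ball of radius $R$ have measure $(1-\cs^{2n}R)/\lambda$, which is $nR^2$ if $\lambda=0$.

We introduce formal variables $x,y$ by
\begin{equation} \label{eq_xy}
x+y=t, \qquad xy=\frac{s}{1-\lambda s}.
\end{equation}
Since $t$ and $s$ are nilpotent, each symmetric power series in $x,y$ is a valuation. We will use
\begin{displaymath}
p_{ab}:=\frac{x^ay^b+x^by^a}{2}, \qquad \phi_{ab}:=(1-\lambda s)^{1+\frac{a+b}{2}}\,p_{ab}.
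\end{displaymath}
The known description of the algebra then reads as follows.

\begin{Theorem} \label{thm_fu}
The algebra $\V^n_\lambda$ is the quotient of the algebra of symmetric polynomials in $x,y$ by the ideal $(x^{n+1}+y^{n+1},\,x^{n+2}+y^{n+2})$.
\end{Theorem}

The flat case is due to Fu \cite{fu06}, and the curved case to Bernig, Fu and Solanes \cite{bfs}. The substitution \eqref{eq_xy} is the one on which Bernig based his proof of Fu's power series conjecture \cite[Proposition 2.1]{bernig}. A geometric reason why the algebra does not depend on $\lambda$ is given in \cite{bfsw}.

Our formula shows that $x$ and $y$ play the role of a complex radius and its conjugate. For a tangent vector $\xi$ of $\CP^n_\lambda$ at $p$, let $e(\xi)$ be the point with coordinates $\xi$ in the affine chart centered at $p$. It lies on the geodesic with direction $\xi$, at the distance $r$ with $\sn r/\cs r=|\xi|$. Thus $e(\xi)=p+\xi$ in $\C^n$. In $\CP^n$ we have $e(\xi)=[z+\xi]$ if $p=[z]$, $|z|=1$ and $\xi \perp z$.

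\begin{Definition}
Let $A \subset \CP^n_\lambda$ be a compact subanalytic set with normal cycle $\nc(A)$, and let $\nu$ be a smooth form of top degree. For $\zeta \in \C$ with $1+\lambda|\zeta|^2>0$, the \emph{measure of the tube of radius $\zeta$} around $A$ is
\begin{displaymath}
\nu(A_\zeta):=\int_A \nu+\int_{[0,1] \times \nc(A)} \Psi_\zeta^*\nu, \qquad \Psi_\zeta(\rho,v):=e(\rho\zeta v).
\end{displaymath}
\end{Definition}

In other words, we turn each outer normal by the argument of $\zeta$ before following it, and we count the points swept out with multiplicity. For a convex body in $\C^n$ and $\zeta>0$ this is the measure of the parallel body.

A set $D \subset \C^k$ is \emph{circled} if $e^{i\theta}D=D$ for all $\theta \in \R$. Let $\gamma=\pi^{-k}e^{-|z|^2}dz$ be the standard Gaussian measure on $\C^k$. For a compact circled subanalytic set $D$ we expand
\begin{displaymath}
\gamma(D_\zeta)=\sum_{a,b \geq 0} \gamma_{ab}(D)\,\zeta^a\bar\zeta^b .
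\end{displaymath}
Let $G$ be a $k \times (n+1)$ matrix with independent standard complex Gaussian entries, and put
\begin{displaymath}
G^{-1}D:=\{[z] \in \CP^n : |z|=1,\ Gz \in D\}.
\end{displaymath}

\begin{MainTheorem}[Hermitian Gaussian kinematic formula] \label{mainthm_gkf}
Let $A \subset \CP^n$ and $D \subset \C^k$ be compact subanalytic sets, with $D$ circled. Then for every $\mu \in \V^n_1$
\begin{displaymath}
\E\,\mu(A \cap G^{-1}D)=\sum_{a+b \leq 2n} \Gamma\left(1+\frac{a+b}{2}\right) \gamma_{ab}(D)\,(p_{ab} \cdot \mu)(A).
\end{displaymath}
\end{MainTheorem}

The numerical factors depend neither on $n$ nor on $k$. To read the theorem as a statement on random fields, let $f_0,\ldots,f_n$ be real analytic sections of a hermitian line bundle which satisfy $\sum|f_j|^2=1$ and embed the base in $\CP^n$. The rows of $G$ define $k$ independent Gaussian sections $\sum_j G_{ij}f_j$. The condition that their values lie in $D$ makes sense because $D$ is circled, and the points of $A$ where it holds form the set $A \cap G^{-1}D$. The sections need not be holomorphic, and both $A$ and $D$ may be singular.

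On a closed complex manifold only the terms with $a=b$ survive, and they are topological.

\begin{Corollary} \label{cor_chern}
Let $M \subset \CP^n$ be a closed complex submanifold of dimension $m$ with hyperplane class $h$. Then for every $D$ as above
\begin{displaymath}
\E\,\chi(M \cap G^{-1}D)=\sum_{a=0}^m a!\,\gamma_{aa}(D) \int_M c_{m-a}(M)\,h^a .
\end{displaymath}
\end{Corollary}

From Theorem \ref{mainthm_gkf} we will deduce the volume of tubes of complex radius.

\begin{MainTheorem}[Steiner formula with complex radius] \label{mainthm_steiner}
For every $\lambda \in \R$ and every compact subanalytic set $A \subset \CP^n_\lambda$,
\begin{displaymath}
\vol(A_\zeta)=\frac{\pi^n}{(1+\lambda|\zeta|^2)^n} \sum_{a,b=0}^n \frac{\Gamma\left(1+\frac{a+b}{2}\right)}{a!\,b!\,\Gamma\left(n+1-\frac{a+b}{2}\right)}\, \phi_{ab}(A)\,\zeta^{n-a}\bar\zeta^{n-b}.
\end{displaymath}
The valuations $\phi_{ab}$ with $0 \leq b \leq a \leq n$ form a basis of $\V^n_\lambda$.
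\end{MainTheorem}

For real $\zeta$ this is the tube formula of \cite{bfs}, which involves only $2n+1$ valuations. With a complex radius all $\binom{n+2}{2}$ invariant valuations become Steiner coefficients, just as in Hadwiger's theorem for $\R^n$. The principal kinematic formula of \cite{bernig_fu, bfs} takes a very simple form in this basis.

\begin{Corollary} \label{cor_pkf}
For compact subanalytic sets $A,B \subset \CP^n$ and the Haar probability measure,
\begin{displaymath}
\int_{\mathrm U(n+1)} \chi(A \cap gB)\,dg=\sum_{a,b=0}^n \phi_{ab}(A)\,\phi_{n-a,n-b}(B).
\end{displaymath}
\end{Corollary}

Two ideas in the proof of Theorem \ref{mainthm_gkf} come from the real case. Taylor and Adler \cite{taylor_adler} derived their formula from the kinematic formula on spheres of growing dimension, and we use projective spaces in the same way. The second idea is Hadwiger's integral representation of the Wills functional, which shows that this functional is multiplicative \cite{hadwiger}. The new point is that multiplicativity persists for a complex radius. The limit is then needed only to show that some universal formula exists. This formula must be a morphism of algebras, so two templates determine it: a point and a circle in $\C$. We never use the explicit kinematic formulas of \cite{bernig_fu, bfs}.

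The real formula is also known for fields with infinitely many Gaussian coefficients. We do not carry out the corresponding approximation argument here.

\section{Valuations on complex projective space}

Until Section \ref{sec_steiner} we take $\lambda=1$ and write $\V^n:=\V^n_1$. All sets are compact and subanalytic, and valuations are evaluated on them by means of the normal cycle \cite{fu94}. We will use the following known facts.

\begin{enumerate}
\item[(V1)] We have $t^j=\frac{j!\,\omega_j}{\pi^j}\mu_j$, where $\omega_j$ is the volume of the unit ball in $\R^j$, and $(s\mu)(A)=\int \mu(A \cap H)\,dH$. Restriction to a hyperplane is a morphism of algebras which maps $t$ to $t$ and $s$ to $s$. This holds for every $\lambda$ \cite{bernig_fu, bfs}.

\item[(V2)] Let $F_j \subset \V^n$ be the space of those $\mu$ which in local coordinates satisfy $\mu(p+\varepsilon K)=O(\varepsilon^j)$ for all points $p$ and convex bodies $K$. Then $F_iF_j \subset F_{i+j}$, $t \in F_1$, $s \in F_2$, $F_{2n+1}=0$, and $\dim F_{2n-d}/F_{2n-d+1} \leq \lfloor d/2 \rfloor+1$ \cite{alesker03, alesker_man, bfs}.

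\item[(V3)] The pairing $(\mu,\nu) \mapsto (\mu\nu)(\CP^n)$ on $\V^n$ is perfect. For each $B \subset \CP^n$ there is $\kappa_B \in \V^n$ such that
\begin{displaymath}
\int_{\mathrm U(n+1)} \mu(A \cap gB)\,dg=(\mu\kappa_B)(A)
\end{displaymath}
for all $\mu \in \V^n$ and all $A$. See \cite{fu94} for the kinematic formula for subanalytic sets and \cite{bfs} for its relation to the product.

\item[(V4)] For a closed complex submanifold $M \subset \CP^n$ with total Chern class $c(M)$ we have $t^{2l+1}(M)=0$ and $t^{2l}(M)=\binom{2l}{l}\int_M c(M)h^l$. This is the expression of Weyl's tube coefficients of a K\"ahler manifold by Chern forms \cite{gray}. In particular, $t^{2l}(\CP^n)=\binom{2l}{l}\binom{n+1}{l+1}$.
\end{enumerate}

Taking $A=\CP^n$ in (V3) gives
\begin{equation} \label{eq_kappa}
(\mu\kappa_B)(\CP^n)=\mu(B).
\end{equation}
Hence only $\mu=0$ is orthogonal to all $\kappa_B$, and the $\kappa_B$ span $\V^n$.

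\begin{Lemma} \label{lemma_chern}
If $q=\sum q_{ab}x^ay^b$ is symmetric and $M \subset \CP^n$ is a closed complex submanifold, then
\begin{displaymath}
q(M)=\sum_{a \geq 0} q_{aa}\int_M c(M)\,h^a.
\end{displaymath}
\end{Lemma}

\proof
For $q=t^j=(x+y)^j$ this is (V4). Suppose that it holds for some $q$ and all $M$. Almost every hyperplane $H$ is transverse to $M$, and then the adjunction formula gives
\begin{displaymath}
\int_{M \cap H} c(M \cap H)\,h^a=\int_M c(M)\,\frac{h^{a+1}}{1+h}.
\end{displaymath}
Since $s=\frac{xy}{1+xy}$, the statement for $sq$ follows from (V1). Hence it holds for all monomials in $t,s$.
\endproof

\section{Two multiplicative maps}

We attach two objects to a circled set $D \subset \C^k$: a power series $W_D$ and a valuation $m_D$. Theorem \ref{mainthm_gkf} says that they are equal. We allow $k=0$ and $D=\C^0$, in which case both equal $1$.

\begin{Definition}
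The \emph{complex Wills series} of $D$ is
\begin{displaymath}
W_D(x,y):=\sum_{a,b \geq 0} \Gamma\left(1+\frac{a+b}{2}\right)\gamma_{ab}(D)\,x^ay^b .
\end{displaymath}
\end{Definition}

\begin{Lemma} \label{lemma_wills}
The series $W_D$ is symmetric and has real coefficients. For circled sets $D \subset \C^k$ and $D' \subset \C^{k'}$ we have $W_{D \times D'}=W_DW_{D'}$.
\end{Lemma}

\proof
Let $\cnc(D)$ be the conic normal cycle in $\C^k \times \C^k$. It is the sum of $[D] \times \{0\}$ and the image of $[0,\infty) \times \nc(D)$ under $(\rho,z,v) \mapsto (z,\rho v)$. It is Lagrangian, and $\cnc(D \times D')=\cnc(D) \times \cnc(D')$ \cite{fu94}. Put $L_\zeta(z,\xi):=z+\zeta\xi$. By Fubini's theorem,
\begin{equation} \label{eq_wills}
\int_0^\infty \gamma(D_{\rho\zeta})\,2\rho e^{-\rho^2}d\rho=\int_{\cnc(D)} e^{-|\xi|^2}L_\zeta^*\gamma .
\end{equation}
All derivatives of $\zeta \mapsto \gamma(D_\zeta)$ grow at most polynomially, and $\int_0^\infty 2\rho^{d+1}e^{-\rho^2}d\rho=\Gamma(1+\frac d2)$. So the left hand side is a smooth real function of $\zeta$ with Taylor series $W_D(\zeta,\bar\zeta)$. On the right hand side, both the cycle and the integrand split for a product of two sets. This proves multiplicativity.

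It remains to show that \eqref{eq_wills} is unchanged when $\zeta$ is replaced by $\bar\zeta$. Write $\langle z,\xi \rangle=\sum \bar z_j\xi_j$. The cycle $\nc(D)$ is invariant under the circle action, so the generator of this action is tangent to it. Since $\nc(D)$ is Legendrian, we obtain
\begin{equation} \label{eq_real}
\im \langle z,v \rangle=0 \quad \text{on the support of } \nc(D).
\end{equation}
Therefore $|z+\zeta\xi|^2=|z|^2+2\re\zeta\,\langle z,\xi \rangle+|\zeta|^2|\xi|^2$ on $\cnc(D)$. Next, let $\omega$ be the K\"ahler form and $\sigma:=\sum d\bar z_j \wedge d\xi_j$. Then
\begin{displaymath}
L_\zeta^*\omega=\omega_z+\re\zeta\,\im\sigma+\im\zeta\,\re\sigma+|\zeta|^2\omega_\xi .
\end{displaymath}
The form $\re\sigma$ is the symplectic form of the cotangent bundle and vanishes on $\cnc(D)$. Hence the restriction of $L_\zeta^*\gamma$ to $\cnc(D)$ depends only on $\re\zeta$ and $|\zeta|^2$.
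\endproof

The forms $\omega_z$, $\im\sigma$, $\omega_\xi$ are those from which the hermitian intrinsic volumes are built in \cite{bernig_fu}.

We need three examples in $\C$. The outer normals move the circle of radius $u$ to the circle of radius $|u+\zeta|$, and the inner normals move it to the circle of radius $|u-\zeta|$. By Stokes' theorem,
\begin{equation} \label{eq_examples}
\gamma(D_\zeta)=\begin{cases}
1-e^{-|\zeta|^2} & \text{if } D=\{0\},\\
1-e^{-|u+\zeta|^2} & \text{if } D=\{|z| \leq u\},\\
e^{-|u-\zeta|^2}-e^{-|u+\zeta|^2} & \text{if } D=S_u:=\{|z|=u\}.
\end{cases}
\end{equation}
Inserting this into \eqref{eq_wills}, we find, coefficient by coefficient,
\begin{equation} \label{eq_wills_examples}
W_{\{0\}}=\frac{xy}{1+xy}, \qquad \lim_{u \to 0}\frac{W_{S_u}}{u}=\frac{\sqrt\pi\,(x+y)}{(1+xy)^{3/2}}.
\end{equation}

We turn to the second map. For large $N$ write $z=(z',z'') \in \C^k \times \C^{N+1-k}$ and set
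\begin{displaymath}
D^N:=\{[z] \in \CP^N : |z|=1,\ \sqrt N z' \in D\}.
\end{displaymath}

\begin{Lemma} \label{lemma_m}
The restrictions of $\kappa_{D^N} \in \V^N$ to $\CP^n$ converge, as $N \to \infty$, to a valuation $m_D \in \V^n$. For all $\mu \in \V^n$ and $A \subset \CP^n$,
\begin{equation} \label{eq_m}
\E\,\mu(A \cap G^{-1}D)=(\mu\,m_D)(A).
\end{equation}
Moreover, $m_{D \times D'}=m_Dm_{D'}$, and $m_D$ is compatible with restriction from $\CP^n$ to $\CP^{n-1}$.
\end{Lemma}

\proof
We first note that
\begin{equation} \label{eq_bounded}
G \mapsto \mu(A \cap G^{-1}D) \text{ is bounded and measurable.}
\end{equation}
It is enough to check this for $\mu=\kappa_B$. The sets $A \cap G^{-1}D \cap gB$ form a family, with parameters $G$ and $g$, which is definable in the o-minimal structure of globally subanalytic sets. Their Euler characteristic is thus a definable function with finitely many values \cite{vdd_miller}. Integration over $g$ gives \eqref{eq_bounded}.

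Let $g \in \mathrm U(N+1)$ be Haar distributed, and let $G_N$ be $\sqrt N$ times its upper left $k \times (n+1)$ block. For $A \subset \CP^n \subset \CP^N$ we have $A \cap g^{-1}D^N=A \cap G_N^{-1}D$. We write $\mu$ as a polynomial in $t,s$ and apply (V3) in $\CP^N$:
\begin{displaymath}
\E\,\mu(A \cap G_N^{-1}D)=\left(\mu \cdot \kappa_{D^N}|_{\CP^n}\right)(A).
\end{displaymath}
For $N \geq k+n$, the density of $G_N$ is proportional to $\det(1-GG^*/N)^{N-k-n}$ on the set $\|G\|^2<N$ \cite{forrester}. This function tends to $e^{-\tr GG^*}$, and it is bounded by $e^{-\frac12\tr GG^*}$ if $N \geq 2(k+n)$. So $G_N$ converges to $G$ in total variation, and by \eqref{eq_bounded} the left hand side tends to $\E\,\mu(A \cap G^{-1}D)$.

Take first $\mu=\chi$. Since $\V^n$ is finite-dimensional, the restrictions of $\kappa_{D^N}$ converge. For general $\mu$ we then obtain \eqref{eq_m}. Compatibility with restriction is clear from the construction. Finally, if $G$ and $G'$ are independent, two applications of \eqref{eq_m} give
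\begin{align*}
m_{D \times D'}(A) & =\E\,\chi(A \cap G^{-1}D \cap G'^{-1}D')\\
& =\E\,m_{D'}(A \cap G^{-1}D)=(m_{D'}m_D)(A). \qedhere
\end{align*}
\endproof

\section{The template method}

For $B \subset \CP^N$ we expand the normalized volume of the tube as
\begin{displaymath}
\frac{\vol(B_{\zeta/\sqrt N})}{\vol(\CP^N)}=\sum_{a,b \geq 0} T^N_{ab}(B)\,\zeta^a\bar\zeta^b .
\end{displaymath}

\begin{Proposition} \label{prop_limit}
The real part of $T^N_{ab}$ belongs to $F_{2N-a-b} \subset \V^N$. For every circled set $D$ we have
\begin{displaymath}
\lim_{N \to \infty} T^N_{ab}(D^N)=\gamma_{ab}(D).
\end{displaymath}
\end{Proposition}

This is a computation in coordinates, which we give in Section \ref{sec_limit}.

Let $\mathcal S_n$ be the algebra of real symmetric power series in $x,y$ modulo terms of degree $>2n$. Its dimension is
\begin{displaymath}
\ell:=\#\{(a,b) : 0 \leq b \leq a,\ a+b \leq 2n\}=\sum_{d=0}^{2n}\left(\left\lfloor \frac d2 \right\rfloor+1\right).
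\end{displaymath}

\begin{Lemma} \label{lemma_morphism}
The series $W_D$ span $\mathcal S_n$. There is a morphism of algebras $I_n:\mathcal S_n \to \V^n$ such that $I_n(W_D)=m_D$ for all circled sets $D$ in all dimensions $k$.
\end{Lemma}

\proof
By Lemma \ref{lemma_wills}, the span of the $W_D$ is a unital subalgebra of $\mathcal S_n$. It contains the two series in \eqref{eq_wills_examples}, hence $xy$ and then $x+y$. So it equals $\mathcal S_n$. Choose circled sets $D_1,\ldots,D_\ell$ whose series form a basis.

Consider the $\ell$ valuations $\re T^N_{ab}$ with $b \leq a$ and $a+b \leq 2n$. By Proposition \ref{prop_limit} they lie in $F_{2N-2n} \subset \V^N$, and the matrix of their values on $D_1^N,\ldots,D_\ell^N$ converges to the invertible matrix $(\gamma_{ab}(D_i))$. They are therefore linearly independent for large $N$. Since $\dim F_{2N-2n} \leq \ell$ by (V2), they form a basis of $F_{2N-2n}$.

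Now let $D$ be any circled set, and write $W_D=\sum c_iW_{D_i}$ in $\mathcal S_n$. For large $N$ there are unique numbers $c_i^N$ such that
\begin{equation} \label{eq_templates}
\nu(D^N)=\sum_{i=1}^\ell c_i^N\,\nu(D_i^N) \quad \text{for all } \nu \in F_{2N-2n}.
\end{equation}
Writing these equations in the basis $\re T^N_{ab}$, we see that $c_i^N \to c_i$.

Let $A \subset \CP^n \subset \CP^N$. We claim that $\kappa_A \in \V^N$ lies in $F_{2N-2n}$. Let $q$ be a polynomial in $t,s$ which represents the corresponding valuation in $\V^n$. By (V1) and \eqref{eq_kappa}, every $\mu \in \V^N$ satisfies
\begin{displaymath}
(\mu\,q\,s^{N-n})(\CP^N)=(\mu q)(\CP^n)=\mu(A)=(\mu\kappa_A)(\CP^N).
\end{displaymath}
Hence $\kappa_A=q\,s^{N-n}$, which proves the claim.

We may thus take $\nu=\kappa_A$ in \eqref{eq_templates}. Since $\kappa_A(D^N)=\kappa_{D^N}(A)$, Lemma \ref{lemma_m} gives in the limit $m_D(A)=\sum c_i\,m_{D_i}(A)$. So the linear map $I_n$ defined by $I_n(W_{D_i}):=m_{D_i}$ sends $W_D$ to $m_D$ for every $D$. By Lemmas \ref{lemma_wills} and \ref{lemma_m} it is multiplicative on a spanning set, hence everywhere.
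\endproof

\proof[Proof of Theorem \ref{mainthm_gkf}]
By \eqref{eq_m} and Lemma \ref{lemma_morphism}, it suffices to prove that $I_n(xy)=\frac{s}{1-s}$ and $I_n(x+y)=t$.

The first template is $D=\{0\} \subset \C$. Here $G^{-1}D$ is a uniformly distributed hyperplane, so $m_D=s$. By \eqref{eq_wills_examples} we get $I_n\left(\frac{xy}{1+xy}\right)=s$, which is the first equation.

The second template is the circle $S_u$. Put $\tau_n:=I_n(x+y)$. By \eqref{eq_wills_examples} and \eqref{eq_m}, for all $j \geq 0$
\begin{equation} \label{eq_circle}
\sqrt\pi\,\left(t^j\tau_n(1-s)^{3/2}\right)(\CP^n)=\lim_{u \to 0}\frac1u\,\E\,t^j(G^{-1}S_u).
\end{equation}
The set $G^{-1}S_u$ is empty if $|G|<u$. If $|G|>u$, it is congruent to
\begin{displaymath}
Y_r:=\{[z] : |z|=1,\ |z_0|=\sin r\}, \qquad \sin r=\frac{u}{|G|}.
\end{displaymath}
This is a closed manifold of dimension $2n-1$. So the right hand side of \eqref{eq_circle} vanishes unless $j=2l-1$ with $1 \leq l \leq n$.

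The manifold $Y_r$ is the Hopf circle bundle over $\CP^{n-1}$, with the metric $\cos^2 r\,g_{FS}+\sin^2 r\cos^2 r\,\theta^2$, where $\theta$ is the standard connection form. As $r \to 0$, O'Neill's formulas show that its curvature tensor, in adapted orthonormal frames, tends to that of $\CP^{n-1} \times \R$. The fibers have length $2\pi\sin r\cos r$. The intrinsic volumes of a closed manifold are integrals of universal polynomials in the curvature tensor, and therefore
\begin{displaymath}
\lim_{r \to 0}\frac{\mu_{2l-1}(Y_r)}{\sin r}=2\pi\,\mu_{2l-2}(\CP^{n-1}).
\end{displaymath}
Using (V1), (V4) and $\omega_{2l-1}/\omega_{2l-2}=\sqrt\pi\,(l-1)!/\Gamma(l+\frac12)$, this becomes
\begin{align*}
\lim_{r \to 0}\frac{t^{2l-1}(Y_r)}{\sin r} & =2(2l-1)\frac{\omega_{2l-1}}{\omega_{2l-2}}\binom{2l-2}{l-1}\binom{n}{l}\\
& =\sqrt\pi\binom{2l}{l}\frac{n!}{\Gamma(l+\frac12)\,(n-l)!}.
\end{align*}
Together with \eqref{eq_bounded}, this shows that $t^{2l-1}(Y_r)/\sin r$ is bounded on $(0,\frac\pi2)$. Since $\E\,|G|^{-1}=\Gamma(n+\frac12)/n!$, dominated convergence in \eqref{eq_circle} yields
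\begin{equation} \label{eq_tau}
\left(t^{2l-1}\tau_n(1-s)^{3/2}\right)(\CP^n)=\binom{2l}{l}\frac{\Gamma(n+\frac12)}{\Gamma(l+\frac12)\,(n-l)!}.
\end{equation}

We compare this with the same expression for $t$ in place of $\tau_n$. By (V1) and (V4), $(t^{j+1}(1-s)^{3/2})(\CP^n)$ also vanishes unless $j=2l-1$ with $1 \leq l \leq n$. In that case it is the coefficient of $w^n$ in
\begin{displaymath}
(1-w)^{3/2}\sum_{i \geq 0}\binom{2l}{l}\binom{i+1}{l+1}w^i=\binom{2l}{l}\frac{w^l}{(1-w)^{l+1/2}},
\end{displaymath}
which is the right hand side of \eqref{eq_tau}.

Thus $\nu_n:=(\tau_n-t)(1-s)^{3/2}$ satisfies $(t^j\nu_n)(\CP^n)=0$ for all $j$ and $n$. The valuations $m_D$ are compatible with restriction and the $W_D$ span $\mathcal S_n$, so $\nu_n$ restricts to $\nu_{n-1}$. It follows that
\begin{displaymath}
(s^it^j\nu_n)(\CP^n)=(t^j\nu_{n-i})(\CP^{n-i})=0
\end{displaymath}
for $0 \leq i \leq n$ and all $j$. The pairing in (V3) is perfect, hence $\nu_n=0$ and $\tau_n=t$.
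\endproof

Corollary \ref{cor_chern} follows from Theorem \ref{mainthm_gkf} with $\mu=\chi$ and Lemma \ref{lemma_chern}.

\section{The Steiner formula} \label{sec_steiner}

In this section we abbreviate $d:=a+b$. The ideal in Theorem \ref{thm_fu} contains $x^a+y^a$ for all $a>n$, and
\begin{displaymath}
2p_{ab}=(x^a+y^a)(x^b+y^b)-(x^{d}+y^{d}).
\end{displaymath}
Hence $\phi_{ab}=0$ in $\V^n_\lambda$ if $\max(a,b)>n$. Since $\phi_{ab}$ equals $p_{ab}$ up to terms of higher degree, the $\phi_{ab}$ with $b \leq a \leq n$ span $\V^n_\lambda$. Note also that $s\phi_{ab}=\phi_{a+1,b+1}$.

\begin{Lemma} \label{lemma_dual}
Let $\lambda=1$ and $\psi=\sum_{a,b \geq 0} c_{ab}\phi_{ab}$ with $c_{ab}=c_{ba}$. Then for $0 \leq a,b \leq n$
\begin{displaymath}
(\phi_{ab}\psi)(\CP^n)=c_{n-a,n-b}.
\end{displaymath}
\end{Lemma}

\proof
By Lemma \ref{lemma_chern}, only monomials with equal exponents in $x$ and $y$ contribute. Since $xy(1-s)=s$, these monomials of $\phi_{ab}\psi$ add up to $\sum_i c_{i-a,i-b}\,s^i(1-s)^2$. We have $s^i(\CP^n)=\max(n-i+1,0)$. Therefore $(s^i(1-s)^2)(\CP^n)$ equals $1$ if $i=n$ and $0$ otherwise.
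\endproof

\proof[Proof of Corollary \ref{cor_pkf}]
Write $\kappa_B=\sum_{a,b=0}^n c_{ab}\phi_{ab}$ with symmetric coefficients. By \eqref{eq_kappa} and Lemma \ref{lemma_dual}, $c_{n-a,n-b}=\phi_{ab}(B)$.
\endproof

\begin{Lemma} \label{lemma_balls}
Let $B^j_R \subset \CP^j_\lambda$ be a geodesic ball of radius $R$, where $\lambda R^2<\frac{\pi^2}{4}$. Then for $a,b \leq j$
\begin{displaymath}
\phi_{ab}(B^j_R)=\frac{j!\,\Gamma(j+1-\frac d2)}{(j-a)!\,(j-b)!\,\Gamma(1+\frac d2)}\,\sn^d R\,\cs^{2j-d}R.
\end{displaymath}
\end{Lemma}

\proof
The case $j=0$ is trivial. Let first $\lambda=1$ and $k=1$, and consider the set $X_u:=\{[z] \in \CP^j : |z|=1,\ |Gz| \geq u\}$. It is empty if $|G|<u$, and it is a ball of radius $R$ with $\cos R=u/|G|$ if $|G|>u$. Additivity and Theorem \ref{mainthm_gkf} give $\E\,\mu(X_u)=(\mu\psi)(\CP^j)$ with $\psi:=1-W_{\{|z| \leq u\}}+W_{S_u}$. By \eqref{eq_examples},
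\begin{displaymath}
\psi=\int_0^\infty e^{-(u-\rho x)(u-\rho y)}\,2\rho e^{-\rho^2}d\rho=e^{-u^2}\sum_{a,b \geq 0}\frac{\Gamma(1+\frac d2)}{a!\,b!}\,u^d\,\phi_{ab}.
\end{displaymath}
Lemma \ref{lemma_dual} shows that
\begin{displaymath}
\E\,\phi_{ab}(X_u)=\frac{\Gamma(j+1-\frac d2)}{(j-a)!\,(j-b)!}\,u^{2j-d}e^{-u^2}.
\end{displaymath}
On the other hand, $|G|^2$ has density $w^je^{-w}/j!$, so that
\begin{displaymath}
\E\left[\sin^d R\,\cos^{2j-d}R\,;\ |G|>u\right]=\frac{\Gamma(1+\frac d2)}{j!}\,u^{2j-d}e^{-u^2}.
\end{displaymath}
The difference $\Delta(R)$ of the two sides in the lemma is bounded and continuous. We have shown that
\begin{displaymath}
\int_1^\infty \Delta(\arccos w^{-1/2})\,w^je^{-u^2w}\,dw=0
\end{displaymath}
for all $u>0$. The Laplace transform is injective, so $\Delta=0$. Rescaling gives the lemma for all $\lambda>0$.

For arbitrary $\lambda$, let $\beta^j_R$ be the linear functional on $\R[[t,s]]$ which vanishes in degrees $>2j$, takes the stated value on $\phi_{ab}$ if $a,b \leq j$, and vanishes on the other $\phi_{ab}$. We must show that $q(B^j_R)=\beta^j_R(q)$ for all monomials $q$ in $t,s$.

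If $q$ is a power of $t$, then $q(B^j_R)$ is given by integrals of polynomials in the curvature tensor and the second fundamental form. So both sides are analytic in $\lambda \in (-\infty,\frac{\pi^2}{4R^2})$, and they agree because they do so for $\lambda>0$.

A hyperplane at distance $\delta<R$ from the center cuts $B^j_R$ in a ball of radius $R'$, where $\cs R=\cs\delta\,\cs R'$ and $\sn^2R'=(\sn^2R-\sn^2\delta)/\cs^2\delta$. The distribution of $\delta$ under $dH$ is $j\cs^{2j-2}\delta\;d(\sn^2\delta)$. Hence
\begin{displaymath}
\int \sn^dR'\,\cs^{2j-2-d}R'\,dH=\frac{j}{1+\frac d2}\,\sn^{d+2}R\,\cs^{2j-2-d}R.
\end{displaymath}
This says that $\beta^j_R(sq)=\int\beta^{j-1}_{R'}(q)\,dH$ for $q=\phi_{ab}$, and therefore for all $q$. By (V1) and induction on $j$, the claim follows for all monomials divisible by $s$.
\endproof

\proof[Proof of Theorem \ref{mainthm_steiner}]
For fixed $j$, the functions $\sn^dR\,\cs^{2j-d}R$ are linearly independent. For $b \leq a$, the number $\phi_{ab}(B^j_R)$ is zero if $j<a$ and positive if $j \geq a$. So no nontrivial combination of the $\phi_{ab}$ with $b \leq a \leq n$ vanishes on all the balls $B^j_R \subset \CP^j_\lambda \subset \CP^n_\lambda$, $0 \leq j \leq n$. Thus these valuations form a basis, and an invariant valuation is determined by its values on these balls.

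Both sides of the formula are invariant valuations in $A$ and are real analytic in $\zeta$. It therefore suffices to prove it for $A=B^j_R$ and small $\zeta$. Put
\begin{displaymath}
P_n(\zeta):=(1+\lambda|\zeta|^2)^n\vol(A_\zeta),
\end{displaymath}
where the tube is taken in $\CP^n_\lambda$. We use induction on $n \geq j$.

Let $n=j$. In the affine chart at the center, the ball has radius $T=\sn R/\cs R$. The map $\Psi_\zeta(1,\cdot)$ sends the outer normal at $Tv$, $|v|=1$, to the point $\frac{T+\zeta}{1-\lambda T\zeta}\,v$. By Stokes' theorem, $\vol(A_\zeta)$ is the volume $\frac{\pi^j}{j!}\sn^{2j}\tilde R$ of the ball bounded by these points. Its radius $\tilde R$ satisfies $\sn^2\tilde R=|\sn R+\zeta\cs R|^2/(1+\lambda|\zeta|^2)$. Hence
\begin{displaymath}
P_j(\zeta)=\frac{\pi^j}{j!}\sum_{a,b=0}^j\binom ja\binom jb \sn^dR\,\cs^{2j-d}R\;\zeta^{j-a}\bar\zeta^{j-b}.
\end{displaymath}
By Lemma \ref{lemma_balls} this is the stated formula.

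Now let $A \subset \CP^{n-1}_\lambda$. The conic normal cycle of $A$ in $\CP^n_\lambda$ consists of the vectors $(\xi,\eta)$, where $\xi$ belongs to the conic normal cycle in $\CP^{n-1}_\lambda$ and $\eta$ is normal to the hyperplane. The nearest point projection to the hyperplane maps $e(\zeta\xi,\zeta\eta)$ to $e(\zeta\xi)$. We integrate first over the disc $|\eta|^2 \leq 1-|\xi|^2$, which is mapped into a fiber of this projection. In an affine chart the volume form is $(1+\lambda|w|^2)^{-n-1}dw$. The fiber integral is therefore $Q(|\xi|)$ times the volume form of the hyperplane, where
\begin{align*}
Q(\rho) & =\pi(1+\lambda\rho^2|\zeta|^2)^n\int_{\rho^2|\zeta|^2}^{|\zeta|^2}\frac{dw}{(1+\lambda w)^{n+1}},\\
-Q'(\rho) & =2\pi\rho|\zeta|^2\,\frac{(1+\lambda\rho^2|\zeta|^2)^{n-1}}{(1+\lambda|\zeta|^2)^n}.
\end{align*}
Since $Q(1)=0$, Fubini's theorem gives
\begin{displaymath}
P_n(\zeta)=2\pi|\zeta|^2\int_0^1 P_{n-1}(\rho\zeta)\,\rho\,d\rho .
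\end{displaymath}
This operation sends $\zeta^{n-1-a}\bar\zeta^{n-1-b}$ to $\frac{\pi}{n-d/2}\,\zeta^{n-a}\bar\zeta^{n-b}$. As $\phi_{ab}(A)=0$ for $\max(a,b)=n$, it turns the formula in dimension $n-1$ into the formula in dimension $n$.
\endproof

\section{Proof of Proposition \ref{prop_limit}} \label{sec_limit}

The valuation $T^N_{00}$ is a multiple of the volume and lies in $F_{2N}$. Let $a+b \geq 1$. Then $T^N_{ab}(B)$ is the integral over $\nc(B)$ of an invariant $(2N-1)$-form on the sphere bundle. This form is a Taylor coefficient of order $a+b$ of $\Psi_\zeta^*\vol$, integrated over $\rho$.

The derivatives of $\Psi_\zeta$ in the direction of $\rho$ and along the fibers of the sphere bundle are $O(|\zeta|)$. So the form vanishes as soon as $a+b$ of its arguments are tangent to the fiber. In local coordinates, each of its terms thus contains at least $2N-a-b$ differentials of coordinates on the base. Its integral over the normal cycle of $p+\varepsilon K$ is $O(\varepsilon^{2N-a-b})$, which proves the first statement.

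For the second statement, take $N$ so large that $|w|^2<N$ on $D$. Let $U$ be the set of unit vectors in $\C^{N+1-k}$ whose first coordinate is real and positive. It is a chart of full measure in $\CP^{N-k}$. We use the coordinates
\begin{displaymath}
(w,f) \mapsto [z], \qquad z=\left(\frac{w}{\sqrt N},\ \sqrt{1-\frac{|w|^2}{N}}\;f\right), \qquad |w|^2<N,\ f \in U.
\end{displaymath}
In these coordinates $D^N$ is $D \times U$. The normalized volume of $\CP^N$ is the product of the normalized volume of $\CP^{N-k}$ and the form
\begin{displaymath}
\gamma_N:=\frac{N!}{(N-k)!\,(\pi N)^k}\left(1-\frac{|w|^2}{N}\right)^{N-k}dw .
\end{displaymath}

Up to a null set, $\nc(D^N)$ is parametrized by $\nc(D) \times U$, where $(w,v,f)$ corresponds to the covector $\re\langle v,dw \rangle$. By \eqref{eq_real}, the number $c:=\langle w,v \rangle$ is real. Hence the lift of this covector to the unit sphere is $\sqrt N\re\langle (v,0),dz \rangle$, and the corresponding unit normal vector is
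\begin{displaymath}
\tilde v=\frac{(v,0)-cz/\sqrt N}{\sqrt{1-c^2/N}}.
\end{displaymath}
Put
\begin{displaymath}
q:=\frac{\rho\zeta}{\sqrt{1-c^2/N}}, \qquad q':=\frac{q}{1-qc/N}.
\end{displaymath}
For $|\zeta| \leq 1$ and large $N$ we obtain
\begin{displaymath}
\left[z+\frac{\rho\zeta}{\sqrt N}\tilde v\right]=\left[\left(1-\frac{qc}{N}\right)z+\frac{q}{\sqrt N}(v,0)\right]=\left[z+\frac{q'}{\sqrt N}(v,0)\right].
\end{displaymath}
The second coordinate of this point is again $f$, and its first coordinate is
\begin{displaymath}
\Psi^N_\zeta(\rho,w,v):=\frac{w+q'v}{\sqrt{1+(|w+q'v|^2-|w|^2)/N}}.
\end{displaymath}
Integration over $f \in U$ now gives
\begin{displaymath}
\frac{\vol\left((D^N)_{\zeta/\sqrt N}\right)}{\vol(\CP^N)}=\int_D\gamma_N+\int_{[0,1] \times \nc(D)}(\Psi^N_\zeta)^*\gamma_N .
\end{displaymath}

We extend $\Psi^N_\zeta$ beyond the support of $\nc(D)$ by setting $c:=\re\langle w,v \rangle$. As $N \to \infty$, the forms $\gamma_N$ tend to $\gamma$ and $\Psi^N_\zeta(\rho,w,v)$ tends to $w+\rho\zeta v$. The convergence is uniform on compact sets, together with all derivatives in all variables, including $\zeta$. The current $\nc(D)$ has compact support and finite mass. Hence the Taylor coefficients at $\zeta=0$ of the right hand side converge to those of $\gamma(D_\zeta)$. \qed

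\end{document}
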